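\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb,dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\un}{\mathds{1}}
\newcommand{\indC}{\mathrm{ind}\text{-}\CC}
\newcommand{\ZC}{\mathcal{Z}(\indC)}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{A GNS construction for unitary half-braidings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Neshveyev and Yamashita, the positive definite functions on a rigid C$^*$-tensor category are exactly the matrix coefficients of unitary half-braidings on its ind-objects, and they correspond to the positive functionals on its C$^*$-character algebra. We give a short self-contained proof. The point is that the Kolmogorov decomposition of such a function is characterized by an identity in which no dual objects appear. The half-braiding can then be defined, and its properties checked, as in the GNS construction for groups. Neither the regular half-braiding nor the tube algebra is needed, and the former is recovered as an example.
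\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage from positive definite functions on a rigid C$^*$-tensor category $\CC$ to objects of a Drinfeld center. Such functions were introduced, under the name of cp-multipliers, by Popa and Vaes~\cite{PV}, in order to define approximation and rigidity properties of categories. At about the same time Neshveyev and Yamashita~\cite{NY} associated a representation of the fusion algebra with every unitary half-braiding on an ind-object of $\CC$. Their central result \cite[Theorem~4.10]{NY}, stated below as Theorem~\ref{thm:main}, says that the two theories agree. The difficult part is to produce a half-braiding from a function.

In \cite{NY} this takes three steps. First, a regular half-braiding on $\bigoplus_sU_s\otimes\bar U_s$ is written down in terms of orthonormal bases of fusion spaces, and is shown to be natural, unitary and multiplicative. Next, it is shown to intertwine a matrix $A^\phi$ built from the function $\phi$. Finally, it is transported to a new ind-object defined by this possibly unbounded matrix. A second proof goes through Ocneanu's tube algebra. Ghosh and C.~Jones \cite[Theorem~6.6 and Lemma~4.4]{GJ} showed that $\phi$ gives a positive functional on this algebra and that the associated representation is bounded, and Popa, Shlyakhtenko and Vaes \cite[Proposition~3.14]{PSV} converted representations of the tube algebra into half-braidings. Related results in the language of algebra objects are the Stinespring theorem of C.~Jones and Penneys \cite[Theorem~4.28]{JP} and Hataishi's description of the unitary center~\cite{H}.

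For a discrete group much less is required. One chooses vectors $v_g$ with dense span such that $(v_h,v_g)=\phi(g^{-1}h)$, or equivalently $(v_{gh},v_g)=\phi(h)$, and puts $\pi(g)v_h=v_{gh}$. We show that this argument works for every~$\CC$. The vectors become a natural family of morphisms $v_X\colon X\to Z\otimes X$, and the last two formulas become
\[
(v_X^*\otimes\iota_Y)v_{X\otimes Y}=\iota_X\otimes M^\phi_Y
\qquad\text{and}\qquad
(c_X\otimes\iota_Y)(\iota_X\otimes v_Y)=v_{X\otimes Y},
\]
where $M^\phi$ is multiplication by $\phi$. The first identity guarantees that the second one defines an isometry $c_X$. Naturality and multiplicativity of $c$ then hold by uniqueness, and surjectivity is a formal consequence of rigidity. There is no auxiliary half-braiding or algebra to construct, and no orthogonality relation or norm estimate to prove for $c_X$.

Several of the ingredients are known. The ind-object that we use and the factorization $A^\phi_{st}=T_s^*T_t$ both occur in~\cite{NY}. Defining a half-braiding through natural transformations $X\to Z\otimes X$ is familiar from the algebraic theory of coends, see Day--Street~\cite{DS} and Brugui\`eres--Virelizier~\cite{BV}, and so is automatic invertibility of half-braidings, cf.~\cite[Lemma~3.2]{M}. What we add is Lemma~\ref{lem:key}, which shows that the factorization is equivalent to the first identity above. It takes the place of the computations with the regular half-braiding in~\cite{NY}.

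\smallskip

At the end of the note we deduce the universal property of the construction, the description of admissible representations and the existence of the regular half-braiding. The parts of \cite{NY} dealing with amenability, Hilbert bimodules and Morita equivalence are not revisited. Our references to that paper follow the numbering of its arXiv version of May 2016.

\bigskip

\section{Preliminaries}

\subsection{Tensor categories and ind-objects}

Throughout, $\CC$ is an essentially small strict rigid C$^*$-tensor category with simple unit $\un$, finite direct sums and subobjects; see \cite[Chapter~2]{NT} for the basic theory. Such a category is semisimple. We fix representatives $U_s$, $s\in\Irr(\CC)$, of its simple objects, with $U_e=\un$. The set $\Irr(\CC)$ may have any cardinality.

For $X\in\CC$, let $R_X\colon\un\to\bar X\otimes X$ and $\bar R_X\colon\un\to X\otimes\bar X$ be a standard solution of the conjugate equations, with $R_\un=\bar R_\un=\iota$. The trace and the dimension are
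\[
\Tr_X(f)=\bar R_X^*(f\otimes\iota)\bar R_X=R_X^*(\iota\otimes f)R_X,\qquad d(X)=\Tr_X(\iota).
\]
In subscripts we shorten $U_s$ to $s$, and we put $d_s=d(U_s)$.

The C$^*$-tensor category $\indC$ is the completion of $\CC$ under arbitrary orthogonal direct sums. It contains $\CC$ as a full tensor subcategory, and we suppress its associativity morphisms. Its objects have the form $Z=\bigoplus_rU_r\otimes H_r$, where the $H_r$ are Hilbert spaces. Here $H_r=\Mor(U_r,Z)$, with inner product given by $(f,g)\iota_r=g^*f$. A morphism $Z\to W$ is the same as a uniformly bounded family of operators $\Mor(U_r,Z)\to\Mor(U_r,W)$, by which it acts under composition.

We will use two elementary facts. The first is that, by semisimplicity, a natural transformation between linear functors $\CC\to\indC$ can be prescribed arbitrarily on the objects $U_s$ and is determined by these values. The second is Frobenius reciprocity: for $Y\in\CC$ and $V,W\in\indC$, the conjugate equations show that the maps
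\begin{align}
\FF_Y\colon\Mor(V,W\otimes Y)&\to\Mor(V\otimes\bar Y,W), & f&\mapsto(\iota_W\otimes\bar R_Y^*)(f\otimes\iota_{\bar Y}),\label{eq:frob1}\\
\Mor(\bar Y\otimes V,W)&\to\Mor(V,Y\otimes W), & g&\mapsto(\iota_Y\otimes g)(\bar R_Y\otimes\iota_V),\label{eq:frob2}
\end{align}
are bijective. Directly from the definition, for any $q\colon W\to W'$ and any $X$ we have
\begin{equation}\label{eq:frobrules}
\FF_Y((q\otimes\iota_Y)f)=q\,\FF_Y(f),\qquad \FF_Y(\iota_X\otimes f)=\iota_X\otimes\FF_Y(f).
\end{equation}

\subsection{Positive matrices of morphisms}

Let $(X_i)_{i\in I}$ be objects of $\CC$. A matrix of morphisms $A_{ij}\colon X_j\to X_i$ is \emph{positive} if each of its finite principal submatrices is a positive endomorphism of the corresponding direct sum. Equivalently,
\begin{equation}\label{eq:positive}
\sum_{i,j}f_i^*A_{ij}f_j\ge0\quad\text{in}\quad\CC(U_r,U_r)=\C
\end{equation}
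for every $r\in\Irr(\CC)$ and every finitely supported family $f_i\in\CC(U_r,X_i)$.

We call a family $T_i\colon X_i\to Z$ in $\indC$ \emph{total} if, for every $r$, the vectors $T_if$ with $i\in I$ and $f\in\CC(U_r,X_i)$ span a dense subspace of $\Mor(U_r,Z)$. This holds if and only if every morphism $p\colon Z\to W$ with $pT_i=0$ for all $i$ is zero; for the ``if'' part let $p$ be the projection onto the orthogonal complements of these subspaces. The following is the usual Kolmogorov decomposition, carried out for each $r$ separately.

\begin{lemma}\label{lem:kolmogorov}\mbox{}
\begin{itemize}
\item[(i)] A matrix $(A_{ij})$ is positive if and only if $A_{ij}=T_i^*T_j$ for an ind-object $Z$ and morphisms $T_i\colon X_i\to Z$. The family $(T_i)_i$ can then be chosen total.
\item[(ii)] If $T_i\colon X_i\to Z$ is a total family and $S_i\colon X_i\to W$ satisfy $S_i^*S_j=T_i^*T_j$, then there is a unique isometry $u\colon Z\to W$ with $uT_i=S_i$ for all $i$.
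\item[(iii)] If $(T_i)_i$ is total and $X\in\CC$, then $(\iota_X\otimes T_i)_i$ is total.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $A_{ij}=T_i^*T_j$, the sum in \eqref{eq:positive} equals $\|\sum_jT_jf_j\|^2$. Conversely, if the matrix is positive, let $H_r$ be the Hausdorff completion of the algebraic direct sum $\bigoplus_i\CC(U_r,X_i)$ for the form $(f,g)=\sum_{i,j}g_i^*A_{ij}f_j$, and put $Z=\bigoplus_rU_r\otimes H_r$. For fixed $i$ the spaces $\CC(U_r,X_i)$ are finite dimensional and almost all zero, so the canonical maps $\CC(U_r,X_i)\to H_r$ define a morphism $T_i\colon X_i\to Z$. By construction these morphisms form a total family, and $g^*T_i^*T_jf=g^*A_{ij}f$ for all $f\colon U_r\to X_j$ and $g\colon U_r\to X_i$. Hence $T_i^*T_j=A_{ij}$.

(ii) For each $r$ the assignment $\sum_iT_if_i\mapsto\sum_iS_if_i$ preserves inner products. It is therefore well defined and extends uniquely to an isometry $\Mor(U_r,Z)\to\Mor(U_r,W)$.

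(iii) If $p(\iota_X\otimes T_i)=0$ for all $i$, then $p'=(\iota_{\bar X}\otimes p)(R_X\otimes\iota_Z)$ satisfies $p'T_i=0$ for all $i$. Thus $p'=0$, and $p=(\bar R_X^*\otimes\iota)(\iota_X\otimes p')=0$.
\end{proof}

\subsection{Half-braidings and the character algebra}

We next recall the definitions from \cite{NY} that enter the theorem. A \emph{unitary half-braiding} on an ind-object $Z$ is a family of unitaries $c_X\colon X\otimes Z\to Z\otimes X$, natural in $X\in\CC$, such that
\begin{equation}\label{eq:halfbr}
c_{X\otimes Y}=(c_X\otimes\iota_Y)(\iota_X\otimes c_Y).
\end{equation}
In particular $c_\un=\iota$. It makes no difference to let $X$ range over $\indC$: the family extends uniquely by direct sums, and naturality and \eqref{eq:halfbr} can be checked on the summands. The pairs $(Z,c)$ are the objects of the Drinfeld center $\ZC$, whose morphisms are the morphisms of ind-objects commuting with the half-braidings.

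Given $(Z,c)$ and $\xi\in\Mor(\un,Z)$, consider the natural family
\[
v^\xi_X=c_X(\iota_X\otimes\xi)\colon X\to Z\otimes X.
\]
By \eqref{eq:halfbr} we have
\begin{equation}\label{eq:orbit}
v^\xi_{X\otimes Y}=(c_X\otimes\iota_Y)(\iota_X\otimes v^\xi_Y).
\end{equation}
Since $c_X^*c_X=\iota$, it follows that for $\xi,\eta\in\Mor(\un,Z)$,
\begin{equation}\label{eq:coeff}
(v_X^{\eta*}\otimes\iota_Y)v^\xi_{X\otimes Y}=\iota_X\otimes\big((\eta^*\otimes\iota_Y)v^\xi_Y\big).
\end{equation}

The fusion algebra $\C[\Irr(\CC)]$ has basis $[U_s]$, with $[X\oplus Y]=[X]+[Y]$, $[X][Y]=[X\otimes Y]$ and $[X]^*=[\bar X]$. It acts on the Hilbert space $\Mor(\un,Z)$ by
\begin{equation}\label{eq:pi}
\pi_Z([X])\xi=\FF_X(v^\xi_X)\bar R_X,\qquad\text{that is,}\qquad
(\pi_Z([X])\xi,\eta)=\Tr_X\big((\eta^*\otimes\iota_X)v^\xi_X\big).
\end{equation}
This is a $*$-representation. Indeed, the second formula shows that $\pi_Z([X])$ depends only on the class of $X$, is additive in $X$ and has norm at most $d(X)$. Multiplicativity follows by inserting \eqref{eq:orbit} and $\bar R_{X\otimes Y}=(\iota\otimes\bar R_Y\otimes\iota)\bar R_X$ into the first formula. Finally, take $Y=\bar X$ in \eqref{eq:coeff} and apply $\bar R_X^*(\,\cdot\,)\bar R_X$. As $v^\xi_{X\otimes\bar X}\bar R_X=(\iota_Z\otimes\bar R_X)\xi$ by naturality, the result is $(\xi,\pi_Z([X])\eta)=(\pi_Z([\bar X])\xi,\eta)$.

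The \emph{C$^*$-character algebra} $C^*(\CC)$ is the completion of $\C[\Irr(\CC)]$ for $\|a\|=\sup_{(Z,c)}\|\pi_Z(a)\|$.

\bigskip

\section{Positive definite functions}

\subsection{From functions to half-braidings}

For $\phi\colon\Irr(\CC)\to\C$, let $M^\phi_X\colon X\to X$ be the natural family with $M^\phi_s=\phi(s)\iota_s$, and put
\[
A^\phi_{st}=(d_sd_t)^{1/2}\,\FF_t\big((\iota_s\otimes M^\phi_{\bar U_s\otimes U_t})(\bar R_s\otimes\iota_t)\big)\colon U_t\otimes\bar U_t\to U_s\otimes\bar U_s.
\]

\begin{definition}[{\cite[Definition~4.7]{NY}}]
We say that $\phi$ is \emph{positive definite} if the matrix $(A^\phi_{st})_{s,t\in\Irr(\CC)}$ is positive.
\end{definition}

As explained in \cite{NY}, these functions are the cp-multipliers of Popa and Vaes, by \cite[Lemma~3.7]{PV}. The proof below does not use this fact.

\begin{theorem}[Neshveyev--Yamashita]\label{thm:main}
Let $\phi\colon\Irr(\CC)\to\C$ be a function. Then the following are equivalent:
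\begin{itemize}
\item[(i)] $\phi$ is positive definite;
\item[(ii)] there are $(Z,c)\in\ZC$ and $\xi\in\Mor(\un,Z)$ with $(\pi_Z([U_s])\xi,\xi)=d_s\phi(s)$ for all $s$;
\item[(iii)] there is a positive linear functional $\omega$ on $C^*(\CC)$ with $\omega([U_s])=d_s\phi(s)$ for all $s$.
\end{itemize}
\end{theorem}

Both implications between (i) and (ii) come from the next lemma.

\begin{lemma}\label{lem:key}
Let $Z$ be an ind-object and let $v_X\colon X\to Z\otimes X$ be natural in $X\in\CC$. Put
\[
T^X_s=d_s^{1/2}\FF_s(v_{X\otimes U_s})\colon X\otimes U_s\otimes\bar U_s\to Z\otimes X,\qquad
T_s=T^\un_s=d_s^{1/2}\FF_s(v_s).
\]
Then for any function $\phi$ the following are equivalent:
\begin{itemize}
\item[(a)] $(v_X^*\otimes\iota_Y)v_{X\otimes Y}=\iota_X\otimes M^\phi_Y$ for all $X,Y\in\CC$;
\item[(b)] $T^{X*}_sT^X_t=\iota_X\otimes A^\phi_{st}$ for all $X\in\CC$ and all $s,t$;
\item[(c)] $T_s^*T_t=A^\phi_{st}$ for all $s,t$.
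\end{itemize}
\end{lemma}

\begin{proof}
Let $D_{X,Y}$ be the left hand side of (a) minus the right hand side. The family $v^*$ is natural, as one sees by taking adjoints in the naturality condition for $v$. Hence the endomorphism $D_{X,Y}$ of $X\otimes Y$ is natural in $X$ and in $Y$.

By \eqref{eq:frobrules}, the morphism $(d_sd_t)^{-1/2}T_s^{X*}T^X_t$ is the image under $\FF_t$ of
\begin{align*}
d_s^{-1/2}(T_s^{X*}\otimes\iota_t)v_{X\otimes U_t}
&=(v_{X\otimes U_s}^*\otimes\iota_{\bar U_s\otimes U_t})(\iota_Z\otimes\iota_X\otimes\bar R_s\otimes\iota_t)v_{X\otimes U_t}\\
&=(v_{X\otimes U_s}^*\otimes\iota_{\bar U_s\otimes U_t})v_{X\otimes U_s\otimes\bar U_s\otimes U_t}(\iota_X\otimes\bar R_s\otimes\iota_t),
\end{align*}
where the second equality is naturality of $v$. Comparing this with the definition of $A^\phi_{st}$, we get
\begin{equation}\label{eq:defect}
T_s^{X*}T^X_t-\iota_X\otimes A^\phi_{st}
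=(d_sd_t)^{1/2}\,\FF_t\big(D_{X\otimes U_s,\,\bar U_s\otimes U_t}(\iota_X\otimes\bar R_s\otimes\iota_t)\big).
\end{equation}
So (a) implies (b), which contains (c) as the case $X=\un$.

Assume (c). Since $\FF_t$ is injective, \eqref{eq:defect} gives $D_{U_s,\,\bar U_s\otimes U_t}(\bar R_s\otimes\iota_t)=0$. By \eqref{eq:frob2}, any morphism $f\colon U_t\to U_s\otimes Y$ equals $(\iota_s\otimes g)(\bar R_s\otimes\iota_t)$ for some $g\colon\bar U_s\otimes U_t\to Y$, and then
\[
D_{U_s,Y}f=(\iota_s\otimes g)D_{U_s,\,\bar U_s\otimes U_t}(\bar R_s\otimes\iota_t)=0.
\]
As $t$ and $f$ are arbitrary, $D_{U_s,Y}=0$. Naturality in the first variable now gives (a).
\end{proof}

\begin{proof}[Proof of the implication {\rm(i)}$\Rightarrow${\rm(ii)} in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:kolmogorov}(i) there is a total family $T_s\colon U_s\otimes\bar U_s\to Z$ with $T_s^*T_t=A^\phi_{st}$. Let $v_X\colon X\to Z\otimes X$ be the natural family determined by $d_s^{1/2}\FF_s(v_s)=T_s$. It satisfies condition (c) of Lemma~\ref{lem:key}, hence also (a) and (b).

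By \eqref{eq:frobrules}, for any morphism $p\colon X\otimes Z\to W$ we have
\begin{equation}\label{eq:test}
p(\iota_X\otimes T_s)=d_s^{1/2}\FF_s\big((p\otimes\iota_s)(\iota_X\otimes v_s)\big).
\end{equation}
The family $(\iota_X\otimes T_s)_s$ is total by Lemma~\ref{lem:kolmogorov}(iii), so
\begin{equation}\label{eq:unique}
p\ \text{ is determined by the morphisms }\ (p\otimes\iota_Y)(\iota_X\otimes v_Y),\quad Y\in\CC.
\end{equation}

Condition (b) and Lemma~\ref{lem:kolmogorov}(ii) provide an isometry $c_X\colon X\otimes Z\to Z\otimes X$ with $c_X(\iota_X\otimes T_s)=T^X_s$. By \eqref{eq:test} and injectivity of $\FF_s$, this means that
\begin{equation}\label{eq:gns}
(c_X\otimes\iota_Y)(\iota_X\otimes v_Y)=v_{X\otimes Y}
\end{equation}
for $Y=U_s$, and therefore, both sides being natural in $Y$, for all $Y\in\CC$.

We check that $c$ is a unitary half-braiding. First, $c_\un=\iota$ by \eqref{eq:unique}. For $f\colon X\to X'$ we have
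\[
\big(c_{X'}(f\otimes\iota_Z)\otimes\iota_Y\big)(\iota_X\otimes v_Y)
=v_{X'\otimes Y}(f\otimes\iota_Y)
=(\iota_Z\otimes f\otimes\iota_Y)v_{X\otimes Y}
=\big((\iota_Z\otimes f)c_X\otimes\iota_Y\big)(\iota_X\otimes v_Y),
\]
so $c$ is natural by \eqref{eq:unique}. In the same way,
\[
(c_X\otimes\iota_{X'\otimes Y})(\iota_X\otimes c_{X'}\otimes\iota_Y)(\iota_{X\otimes X'}\otimes v_Y)
=(c_X\otimes\iota_{X'\otimes Y})(\iota_X\otimes v_{X'\otimes Y})
=v_{X\otimes X'\otimes Y}
\]
shows that $(c_X\otimes\iota_{X'})(\iota_X\otimes c_{X'})=c_{X\otimes X'}$. To see that $c_X$ is unitary, put $q=\iota-c_Xc_X^*$. Since $qc_X=0$, the properties just proved give
\[
(q\otimes\iota_{\bar X})(\iota_Z\otimes\bar R_X)
=(q\otimes\iota_{\bar X})c_{X\otimes\bar X}(\bar R_X\otimes\iota_Z)
=(qc_X\otimes\iota_{\bar X})(\iota_X\otimes c_{\bar X})(\bar R_X\otimes\iota_Z)=0.
\]
The left hand side is $\FF_X(q)^*$, so $q=0$.

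Finally, let $\xi=v_\un$. Taking $Y=\un$ in \eqref{eq:gns} we get $v^\xi=v$, and taking $X=\un$ in (a) we get $(\xi^*\otimes\iota_Y)v_Y=M^\phi_Y$. By \eqref{eq:pi} it follows that $(\pi_Z([U_s])\xi,\xi)=\Tr_s(M^\phi_s)=d_s\phi(s)$.
\end{proof}

\begin{proof}[Proof of the remaining implications]
(ii)$\Rightarrow$(i) By \eqref{eq:pi}, the scalar endomorphism $(\xi^*\otimes\iota_s)v^\xi_s$ of $U_s$ equals $\phi(s)$. Hence $(\xi^*\otimes\iota_Y)v^\xi_Y=M^\phi_Y$ for all $Y$, and \eqref{eq:coeff} with $\eta=\xi$ is condition (a) of Lemma~\ref{lem:key} for $v^\xi$. Thus $A^\phi_{st}=T_s^*T_t$, which is a positive matrix.

\smallskip

(ii)$\Rightarrow$(iii) Take $\omega=(\pi_Z(\cdot)\xi,\xi)$.

\smallskip

(iii)$\Rightarrow$(i) Fix $r$ and a finitely supported family $f_s\colon U_r\to U_s\otimes\bar U_s$. The number $\sum_{s,t}f_s^*A^\psi_{st}f_t$ depends linearly on finitely many values of the function $\psi$. We may thus write it as a finite sum $\sum_k\lambda_kd_k\psi(k)$ with coefficients $\lambda_k$ independent of $\psi$. Put $a=\sum_k\lambda_k[U_k]$. The implication (ii)$\Rightarrow$(i) shows that $(\pi_Z(a)\xi,\xi)\ge0$ for all $(Z,c)$ and $\xi$. The representations $\pi_Z$ are jointly faithful on $C^*(\CC)$, so $a\ge0$ in $C^*(\CC)$. Therefore $\sum_{s,t}f_s^*A^\phi_{st}f_t=\omega(a)\ge0$, which is \eqref{eq:positive}.
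\end{proof}

\subsection{Universality and admissible representations}

For a positive definite $\phi$, write $(Z_\phi,c_\phi,\xi_\phi)$ for the triple constructed above, and keep the notation $v_X$ and $T_s$. The complements to the theorem obtained in \cite[Section~4.2]{NY} can now be read off from the construction.

\begin{proposition}
Suppose that $(Z,c)$ and $\xi$ satisfy condition {\rm(ii)} of Theorem~\ref{thm:main}. Then exactly one morphism $u\colon(Z_\phi,c_\phi)\to(Z,c)$ in $\ZC$ sends $\xi_\phi$ to $\xi$, and it is an isometry.
\end{proposition}

\begin{proof}
Any such morphism satisfies $(u\otimes\iota_Y)v_Y=v^\xi_Y$ for all $Y$, so it is unique by \eqref{eq:unique}. We have seen that $v^\xi$ satisfies the conditions of Lemma~\ref{lem:key}. Hence Lemma~\ref{lem:kolmogorov}(ii) gives an isometry $u$ with $uT_s=d_s^{1/2}\FF_s(v^\xi_s)$, that is, with $(u\otimes\iota_Y)v_Y=v^\xi_Y$ for all $Y$. In particular $u\xi_\phi=\xi$. If $p$ is either $(u\otimes\iota_X)c_{\phi,X}$ or $c_X(\iota_X\otimes u)$, then $(p\otimes\iota_Y)(\iota_X\otimes v_Y)=v^\xi_{X\otimes Y}$, by \eqref{eq:gns} and \eqref{eq:orbit} respectively. So the two morphisms coincide by \eqref{eq:unique}.
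\end{proof}

Following \cite{PV}, call a unital $*$-representation $\pi\colon\C[\Irr(\CC)]\to B(H)$ \emph{admissible} if all the functions $s\mapsto d_s^{-1}(\pi([U_s])\zeta,\zeta)$, $\zeta\in H$, are positive definite. The completion of the fusion algebra with respect to these representations is denoted by $C_u(\CC)$.

\begin{corollary}
A unital $*$-representation of $\C[\Irr(\CC)]$ is admissible if and only if it extends to $C^*(\CC)$, if and only if it is unitarily equivalent to $\pi_Z$ for some $(Z,c)\in\ZC$. In particular, $C^*(\CC)=C_u(\CC)$.
\end{corollary}

\begin{proof}
Each $\pi_Z$ extends to $C^*(\CC)$, and each representation that extends is admissible by Theorem~\ref{thm:main}. For the remaining implication, note that $\CC(\un,U_s\otimes\bar U_s)=\C\bar R_s$. Hence the vectors
\begin{equation}\label{eq:cyclic}
\pi_{Z_\phi}([U_s])\xi_\phi=d_s^{-1/2}T_s\bar R_s
\end{equation}
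span a dense subspace of $\Mor(\un,Z_\phi)$, so $\xi_\phi$ is cyclic. A cyclic representation is determined by the matrix coefficient of its cyclic vector, so every cyclic admissible representation is equivalent to some $\pi_{Z_\phi}$. The general case follows by taking direct sums.
\end{proof}

\begin{example}
Let $\phi=\delta_e$. Then $M^\phi_{\bar U_s\otimes U_t}=\delta_{st}d_s^{-1}R_sR_s^*$, and the conjugate equations give $A^\phi_{st}=\delta_{st}\iota$. We can therefore take $Z_\phi=\bigoplus_sU_s\otimes\bar U_s$, with $T_s$ the inclusions of the summands, and we obtain a unitary half-braiding on this ind-object. The vectors \eqref{eq:cyclic} form an orthonormal basis, so $\pi_{Z_\phi}$ is the regular representation of the fusion algebra. By \eqref{eq:orbit} and \eqref{eq:unique}, the half-braiding is characterized by
\[
c_s(\iota_s\otimes T_e)=v_s=d_s^{-1/2}(T_s\otimes\iota_s)(\iota_s\otimes R_s).
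\]
This is formula (3.2) of \cite{NY}, so we have recovered the regular half-braiding from which the original proof starts.
\end{example}

\bigskip

\end{document}
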